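# Exact solution of a local copper-oxide model away from the Toulouse point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local copper-oxide model is an Anderson impurity with screening channels. We solve it on a continuous family of interacting points that runs from the free resonant level to the infinite-$U$ Toulouse point of Zhang and Yu. On this family the hybridization has scaling dimension $1/2$, the mutual exponent $b$ of the two spin species takes any value in $(-1,1)$, and $U=2\Gamma\tan(\pi b/2)$. At every temperature, level position and local field, the partition function is a Wronskian of one second-order differential equation. The low-temperature thermodynamics is that of a Fermi liquid throughout, with susceptibilities in closed form. The solution extends to an occupation-dependent hybridization phase, where it contains a mixed valence quantum critical point with fractional valences.

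---

The marginal-Fermi-liquid phenomenology [1] traces the anomalous normal state of the copper oxides to fluctuations that are singular in frequency but local in space. It is natural to ask whether one copper orbital, hybridized with one conduction channel and screened by several others [2], can produce such fluctuations. The question concerns the mixed valence regime at strong coupling, where exact solutions are scarce.

Zhang and Yu [3] characterized the hybridization by an exponent $\gamma$. They solved the model at $U=\infty$ for one choice of phase shifts with $\gamma=0$, and reported logarithmic susceptibilities. Sire *et al.* [4] studied a closely related Hamiltonian, and the analysis was continued in [5]. Kotliar and Si [6] found three Toulouse points of a related model and reached different conclusions. All these solutions reduce the bath operators to free fermions or constants. The ordinary Anderson model also has $\gamma=0$ and is solved by the Bethe ansatz [7]. However, $\gamma=0$ is a whole sphere of phase shifts, and to our knowledge no exact solution was available between these cases. The same problem describes two Ising-coupled dissipative spins. There, independent baths lead back to the Anderson model [8], while a shared bath has been treated numerically [9].

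In this Letter we solve the model at every point of this sphere with $|b|<1$, for one value of $U$ at each point. We first list five properties that determine a function uniquely. We then verify them for a Wronskian and for the Coulomb gas of the impurity. Finally we extract the low-temperature behavior. No string hypothesis or assumption about the location of zeros is needed.

Several ideas are borrowed. Fusion of impurity partition functions comes from [10]. Their identification with spectral determinants, and the strategy of proving it by order-by-order uniqueness, come from [11]. Our vertex operators are those of the Bukhvostov–Lipatov model, whose bulk version and boundary version without impurity states are integrable [12]. Our differential equation is, in other variables, a case of the equation associated with that model and Fateev's model [13]. The four-state algebra was suggested by the deformed Hubbard chain [14]. The new elements are the solvability condition for the impurity, the formula for its partition function with its proof, and the consequences.

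The Hamiltonian is that of [3], with a local field $h$ added:

$$
\begin{aligned}
H={}&\sum_{k\sigma l}\epsilon_kc^\dagger_{k\sigma l}c_{k\sigma l}+\epsilon_dn_d+Un_\uparrow n_\downarrow+h(n_\uparrow-n_\downarrow)+t\sum_\sigma(c^\dagger_{\sigma0}d_\sigma+{\rm h.c.})\\
&+\sum_\sigma\big[V_0(n_\sigma-\tfrac12)+V_0'(n_{\bar\sigma}-\tfrac12)\big]c^\dagger_{\sigma0}c_{\sigma0}+\sum_{\sigma,l>0}V_l(n_d-\tfrac12)c^\dagger_{\sigma l}c_{\sigma l}.
\end{aligned}\tag{1}
$$

As in [3], we bosonize, take the wide-band limit, and remove the potentials by a canonical transformation. We keep $U$ finite and absorb the static shifts into $\epsilon_d$ and $U$. With $w_\sigma=n_\sigma-\frac12$ and $\mu=\epsilon_d+U/2$,

$$
H_{\rm eff}=H_{\rm bath}+Uw_\uparrow w_\downarrow+(\mu+h)w_\uparrow+(\mu-h)w_\downarrow+\sqrt{\Gamma/\pi}\sum_\sigma\big(S_\sigma^+e^{ie_\sigma\cdot\phi}+{\rm h.c.}\big).\tag{2}
$$

Here $S^+_\sigma$ is $d^\dagger_\sigma$ times its Klein factor, so the two species commute, and $\Gamma=\pi\rho t^2$ in the absence of potentials. In terms of the phase shifts $\delta_0,\delta_0',\delta_s$ of [3],

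$$
e_\sigma^2=1+\gamma=\Big(1-\frac{\delta_0}\pi\Big)^2+\Big(\frac{\delta_0'}\pi\Big)^2+\Big(\frac{\delta_s}\pi\Big)^2,\qquad
b\equiv e_\uparrow\!\cdot e_\downarrow=\Big(\frac{\delta_s}\pi\Big)^2-2\Big(1-\frac{\delta_0}\pi\Big)\frac{\delta_0'}\pi .
$$

On the sphere $\gamma=0$, the Anderson model has $b=0$ and the point of [3] has $b=1$. We solve a slightly larger model, in which $S^+_\downarrow$ is multiplied by $\zeta^{n_\uparrow}$ with $\zeta=e^{i\theta}$. The Hamiltonian (1) is the case $\theta=0$.

First, we define the partition function. We measure energies in units of $2\pi T$, put $q=e^{i\pi b}$, and write $z!$ for Euler's gamma function at $1+z$. Consider any finite-dimensional impurity with matrices $E_e$, $e=\pm e_\uparrow,\pm e_\downarrow$, that shift $w=\sum_\sigma w_\sigma e_\sigma$ by $e$, and an energy matrix $M$ that conserves $w$. Its Coulomb gas is

$$
Z=\sum_n\pi^{-n/2}\sum_{\{e_i\}}\int_{0<\tau_1<\dots<\tau_n<2\pi}{\rm Tr}\big[e^{-(2\pi-\tau_n)\mathcal H}E_{e_n}\cdots E_{e_1}e^{-\tau_1\mathcal H}\big]\prod_{i<j}\Big(2\sin\frac{\tau_j-\tau_i}2\Big)^{e_i\cdot e_j},\tag{3}
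$$

where $\mathcal H=M+(\mu+h)w_\uparrow+(\mu-h)w_\downarrow$. We write $u,\bar u$ for $E_{\pm e_\uparrow}$ and $v,\bar v$ for $E_{\pm e_\downarrow}$. For our model, after rescaling the basis,

$$
u=S^+_\uparrow,\quad\bar u=\Gamma S^-_\uparrow,\quad v=\zeta^{n_\uparrow}S^+_\downarrow,\quad\bar v=\Gamma\zeta^{-n_\uparrow}S^-_\downarrow,\quad M=Uw_\uparrow w_\downarrow.\tag{4}
$$

At $\gamma=0$, a cluster of $k$ charges with total charge $Q$ and size $\ell$ contributes $\int d\ell\,\ell^{(k+Q^2)/2-2}$. For $|{\rm Re}\,b|<1$ this diverges only for a neutral pair. A collapsed pair decouples from the other charges and acts as $P=\sum_eE_{-e}E_e$. We therefore set $e_\sigma^2=1-\kappa$, add $(1/\kappa-\gamma_E)P/\pi$ to $M$, where $\gamma_E$ is Euler's constant, and let $\kappa\to0$. The limit exists in each order, is analytic in $b$, and is continuous in the matrices. It defines $Z$. For (4), $P=2\Gamma$ is a number, so the subtraction only removes a factor $(D/2\pi T)^{2\Gamma/\pi T}$ in ordinary units, with $D$ a cutoff.

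**Theorem.** *Let $\gamma=0$, $|b|<1$, and*

$$
U\sin\pi b=2\Gamma(\cos\theta-\cos\pi b).\tag{5}
$$

*Put $\nu_0=\Gamma-iU/2$, $\nu_1=\Gamma+iU/2$ and $s_j=\nu_j^2$. Consider*

$$
\psi''=\left[\frac{s(x)-\frac14}{4\cos^2\frac x2}+\frac{h^2e^{ix/2}+\mu^2e^{-ix/2}}{2\cos\frac x2}\right]\psi,\qquad s(x)=s_0+(s_1-s_0)\frac{e^{ib(x+\pi)}-1}{q^2-1}.\tag{6}
$$

*Let $\chi_0\simeq(\pi+x)^{1/2+\nu_0}/(2\nu_0)!$ and $\chi_1\simeq(\pi-x)^{1/2+\nu_1}/(2\nu_1)!$ be its Frobenius solutions at $x=-\pi$ and $x=\pi$. Then the expansion of $Z$ in $\nu_0,\nu_1$ converges everywhere, and*

$$
Z=\mathcal W\equiv2\pi\,(\chi_0'\chi_1-\chi_0\chi_1').\tag{7}
$$

For $b\ne0$ one has $s(x)=p^2+\lambda^2e^{ibx}$, with $p=\Gamma\sin\theta/\sin\pi b$ and $\lambda^2=U\Gamma/\sin\pi b$. For $\theta=0$, condition (5) is solved by $U=2\Gamma\tan(\pi b/2)$, which tends to the value $U=\infty$ of [3] as $b\to1$.

To prove the theorem we regard both sides as power series in $b,\nu_0,\nu_1$, with coefficients that depend on $\mu,h$. We say that a function has *minimal growth* if at fixed $h$ it is $O(|\mu|^\eta e^{2\pi|{\rm Re}\,\mu|})$ for every $\eta>0$. The five properties are meant coefficient by coefficient.

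(a) $Z(\nu_0,\nu_1)$ is even in $\mu$ and in $h$. It is invariant under the duality $\mu\leftrightarrow h$, $\nu_0\leftrightarrow\nu_1$, $b\to-b$. At $b=0$,

$$
Z(\nu,\nu)=\prod_{\epsilon=\mu\pm h}\frac{2\pi}{(\nu-\frac12+i\epsilon)!\,(\nu-\frac12-i\epsilon)!},\qquad Z(-\nu,\nu)=2e^{i\pi\nu}\cosh2\pi\mu+2e^{-i\pi\nu}\cosh2\pi h.\tag{8}
$$

(b) $Z$ is entire in $\mu,h$ and has minimal growth.

(c) If $s_2-s_1=q^2(s_1-s_0)$, the following combination also has minimal growth:

$$
e^{i\pi\nu_1}Z(\nu_0,-\nu_1)Z(\nu_1,\nu_2)-e^{-i\pi\nu_1}Z(\nu_0,\nu_1)Z(-\nu_1,\nu_2).\tag{9}
$$

(d) $Z(\nu_0,\nu_1)Z(-\nu_0,-\nu_1)-Z(\nu_0,-\nu_1)Z(-\nu_0,\nu_1)$ is independent of $\mu$ and $h$.

(e) As $\mu\to+\infty$,

$$
\ln Z=2\pi\mu-4\Gamma\ln\mu-\frac{\pi U}2+\frac{2\sqrt\pi\,b!}{(b-\frac12)!}\,\frac{U\Gamma}\mu+O(\mu^{-3/2}).\tag{10}
$$

Next, we show that at most one series has these properties. Write $Z=A+\nu_0B+\nu_1C+\nu_0\nu_1D$, where $A,\dots,D$ are series in $b$, $s_0$ and $\Delta=s_1-s_0$. Their constant terms $A_0,\dots,D_0$ are fixed by (8). In particular,

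$$
A_0=2\cosh2\pi\mu+2\cosh2\pi h,\qquad C_0-B_0=i\pi(A_0-4\cosh2\pi h).
$$

If $f$ is entire and $A_0f$ has minimal growth, then $f=O(|\mu|^\eta)$ on large contours that avoid the zeros of $A_0$. Hence $f$ is independent of $\mu$.

Suppose two series differ. Among the monomials $b^l\Delta^ks_0^j$ that occur in the differences of $A,\dots,D$, take those of lowest total degree, and among these take one with the largest $j$. Call its coefficients $\dot A,\dot B,\dot C,\dot D$. The replacement $(s_0,s_1)\to(s_1,s_2)$, denoted by a prime, sends $(s_0,\Delta)$ to $(s_0+\Delta,q^2\Delta)$. It leaves these four coefficients unchanged.

The part of (9) even in $\nu_0$ and $\nu_2$ is

$$
2i\sin\pi\nu_1\,(AA'-s_1CB')+2\nu_1\cos\pi\nu_1\,(AB'-CA').
$$

Its variation shows that $A_0(i\pi\dot A+\dot B-\dot C)+4i\pi\dot A\cosh2\pi h$ has minimal growth. By (b), $i\pi\dot A+\dot B-\dot C$ is then independent of $\mu$. By duality, $i\pi\dot A-\dot B+\dot C$ is independent of $h$. Thus

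$$
\dot A=f(h)+g(\mu),\qquad\dot B-\dot C=i\pi[f(h)-g(\mu)].
$$

The combination in (d) is $4\nu_0\nu_1(AD-BC)$, so

$$
A_0\dot D+D_0\dot A-B_0\dot C-C_0\dot B=c\tag{11}
$$

for some constant $c$. Take $i(\mu\pm h)$ to be positive half-odd integers, and let $\varsigma=-\cosh2\pi\mu=\pm1$. There (8) gives $A_0=0$, $C_0=-B_0=-2\pi i\varsigma$ and $D_0=2\pi^2\varsigma$. Equation (11) becomes $4\pi^2\varsigma g=c$, and this holds whenever $2i\mu$ is a positive integer. Since $g$ is even and has minimal growth, Liouville's theorem gives

$$
g=-\frac{c}{4\pi^2}\cosh2\pi\mu+c'\,\frac{\sinh2\pi\mu}{\mu}.
$$

By (e), every dotted coefficient is $o(e^{2\pi\mu}/\mu)$. Hence $c=c'=0$, and $f=0$ by duality.

Equation (11) now reads $A_0\dot D=(B_0+C_0)\dot B$. By (8), $B_0+C_0$ does not vanish at the simple zeros of $A_0$. So $\dot B/A_0$ is entire, is independent of $\mu$, and vanishes by (e). All four coefficients are zero, which is a contradiction.

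We now verify the properties for $\mathcal W$, which is entire in $\nu_0,\nu_1,\mu^2,h^2$. Duality is the reflection $x\to-x$. For constant $s$, Eq. (6) is hypergeometric and Gauss's connection formulas give (8). The substitution $e^{-ix/2}=-i\sin r$, $\psi=(dx/dr)^{1/2}\varphi$ turns (6) into

$$
\varphi''=\left[4\mu^2-\frac{4h^2+\frac14}{\sin^2r}+\frac{4s-\frac14}{\cos^2r}\right]\varphi ,\tag{12}
$$

on a path from $r=-\pi/2$ to $\pi/2$ that passes above $r=0$.

Take this path along the real axis, with a semicircle of radius $1/|\mu|$ around the origin. At distance $1/|\mu|$ from its endpoint, each solution is $O(|\mu|^{-1/2-2{\rm Re}\,\nu_j})$. On the rest of the path, the $\mu$-independent terms in (12) have absolute integral $O(|\mu|)$. Gronwall's inequality for $(\varphi,\varphi'/\mu)$ then gives

$$
\mathcal W=O\big(|\mu|^{-2{\rm Re}(\nu_0+\nu_1)}e^{2\pi|{\rm Re}\,\mu|}\big)
$$

uniformly for small $b,\nu_j$. Cauchy's estimates yield (b).

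The two Frobenius solutions with exponents $\frac12\pm\nu_j$ have Wronskian $\pm\pi^{-1}\sin2\pi\nu_j$. The Plücker identity for the four solutions at $x=\pm\pi$ therefore gives (d).

For (c), note that $s(3\pi)=s_2$. On passing below $x=\pi$ one has $(x-\pi)^{1/2\pm\nu_1}=-ie^{\mp i\pi\nu_1}(\pi-x)^{1/2\pm\nu_1}$. By the Plücker identity, (9) is a constant times $\sin2\pi\nu_1$ times the Wronskian of $\chi_0$ with the Frobenius solution at $3\pi$, continued below $\pi$. In the variable $r$, this path runs from $-\pi/2$ to the origin, circles it once, and returns. Its length is again $\pi$, so the same bound applies.

For (e), keep the path at a fixed distance from the origin. At distance $\xi$ from their endpoints, the solutions behave as $e^{\mp i\pi\nu_j/2}\mu^{-2\nu_j}\sqrt{\xi/2}\,I_{2\nu_j}(2\mu\xi)$, with the upper sign for $j=0$. The standard large-$\mu$ expansion [15] gives the first three terms of (10). The next term is $1/4\mu$ times the finite-part integral of the $\mu$-independent terms in (12), and the error is $O(\mu^{-2})$. The finite parts of $\int dr/\sin^2r$ and $\int dr/\cos^2r$ vanish. What remains is a beta integral,

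$$
\frac{\lambda^2}\mu\,{\rm f.p.}\!\int\frac{(-i\sin r)^{-2b}}{\cos^2r}\,dr=\frac{\lambda^2\cos\pi b}\mu\,{\rm B}(\tfrac12-b,-\tfrac12),
$$

which equals the fourth term of (10).

We turn to the Coulomb gas. A history with $n$ transitions that winds $m$ times around the four impurity states carries $\Gamma^{n/2}e^{im\theta}$, with $|m|\le n/4$. Time reversal replaces $e^{im\theta}$ by $\cos m\theta$. Condition (5) is equivalent to

$$
\Gamma\zeta^{\pm1}=\tfrac12(q\nu_0+q^{-1}\nu_1)\pm ip\sin\pi b.\tag{13}
$$

Thus $\Gamma\cos\theta$ is linear in the $\nu_j$, and $Z$ is indeed a power series in $b,\nu_0,\nu_1$.

The symmetries in (a) follow from exchanging the spins and reversing one or both $w_\sigma$. Equation (8) describes two free resonant levels and an isolated atom. Property (b) holds because $|w_\uparrow+w_\downarrow|\le1$ and each subtraction of a short pair costs at most a factor $|\mu|^\eta$.

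For (e), the histories at large $\mu$ consist of occupied intervals of length $O(1/\mu)$. Their interaction decays as $\tau^{-2}$, so a linked cluster of $k$ intervals contributes $O(\mu^{1-k})$ to $\ln Z$. The empty state and the single intervals give

$$
2\pi\mu-\frac{\pi U}2-2\Gamma\sum_\pm\ln\Big(\mu\pm h-\frac U2\Big).
$$

By (8), two intervals of equal spin give no term of order $1/\mu$.

Two intervals of opposite spin, with lengths $\ell_1,\ell_2$ and centers a distance $\tau$ apart, have relative weight $|F|^b$, where

$$
F=\frac{4\tau^2-(\ell_1-\ell_2)^2}{4\tau^2-(\ell_1+\ell_2)^2}.
$$

There is an extra factor $e^{\pm i\theta}$ when they overlap partially, that is, when $F<0$. The integral of $F^b-1$ just above the real $\tau$ axis vanishes. Subtracting it leaves $(\cos\theta-\cos\pi b)\int_{F<0}|F|^bd\tau$. By (5), the cluster contributes $JU\Gamma\sin(\pi b)/\pi\mu$. In terms of the non-overlapping fractions $y,y'$ of the two intervals,

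$$
J=2\int_0^1\!\!\int_0^1\frac{dy\,dy'}{2-y-y'}\Big(\frac{yy'}{1-yy'}\Big)^b=2\sum_{k\ge0}\frac{{\rm B}(1+b,k+1-b)}{2k+1}=\frac{2\pi}{\sin\pi b}\left[\frac{\sqrt\pi\,b!}{(b-\frac12)!}-1\right].
$$

Here we integrated at fixed $yy'$, expanded the resulting inverse hyperbolic tangent, and used Gauss's sum. Adding $2U\Gamma/\mu$ from the single intervals gives (10).

Properties (c) and (d) require the product of two gases. At $\kappa>0$, insert a factor $(1-\xi e^{i(\tau'-\tau)})^{e\cdot e'}$ with $\xi<1$ for each charge $(e,\tau)$ of the first gas and each charge $(e',\tau')$ of the second. This changes nothing, because the product of these factors averages to 1 under a rigid rotation of one gas. Now let $\xi\to1$. This is allowed for small exponents, and the resulting identity continues analytically.

Each factor becomes the Coulomb factor of (3) times a phase. By neutrality, the phases combine into one factor $K_{e'}=e^{-i\pi e'\cdot w}$ for each charge of the second gas, where $w$ belongs to the first impurity at time $\tau'$. So the product is the gas of the tensor product, with

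$$
\hat E_e=E_e\otimes1+K_e\otimes E_e,\qquad\hat M=M\otimes1+1\otimes M+i\sum_eK_{-e}E_e\otimes E_{-e}.\tag{14}
$$

The last term is the finite mismatch of the counterterms, since

$$
\hat P-P\otimes1-1\otimes P=(1-e^{i\pi\kappa})\sum_eK_{-e}E_e\otimes E_{-e}.
$$

Condition (5) enters through a cubic relation. For charges $e,f$ of different species, define

$$
R_e=\frac{E_fE_eE_{-f}-E_{-f}E_eE_f-\frac12\cos\pi b\,\{[E_f,E_{-f}],E_e\}}{\sin(\pi e\cdot f)}.
$$

Substituting (4) and using (5) gives

$$
[M,E_e]=R_e\pm ipE_e,\tag{15}
$$

with the upper sign for $v,\bar v$ and the lower sign for $u,\bar u$.

This relation also holds for the product (14) if the two factors have the same $p$. To see this, take $e=e_\downarrow$, $K=K_{e_\uparrow}$ and $L=K_{e_\downarrow}$. Use $K_eE_f=e^{-i\pi e\cdot f}E_fK_e$, $E_e^2=0$, and $\{E_e,E_{-e}\}=\Gamma_j$ in factor $j$. Then $\hat R_e-R_e\otimes1-L\otimes R_e$ equals

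$$
\begin{aligned}
i\big[&K^{-1}(uv-q^{-1}vu)\otimes\bar u+K(\bar uv-qv\bar u)\otimes u+K^{-1}uL\otimes(\bar uv-q^{-1}v\bar u)\\
&+K\bar uL\otimes(uv-qvu)+\Gamma_1L\otimes v-\Gamma_2v\otimes1\big].
\end{aligned}
$$

This is also the commutator of the last term of (14) with $\hat v$. The other three cases follow by relabeling.

We now drop the hats and let $\Omega$ be the state with both impurities empty. By (15), the subspace generated from $\Omega$ by the $E_e$ is invariant under $M$. On that subspace, $M$ is determined by the $E_e$, by $p$, and by its eigenvalue $(U_1+U_2)/4$ on $\Omega$.

A diagonal change of basis brings (14) to the form

$$
u=\sum_i\alpha_i^\dagger,\quad\bar u=\sum_i\Gamma_i\alpha_i,\quad v=\sum_j\beta_j^\dagger\prod_iG_{ij}^{n_i},\quad\bar v=\sum_j\Gamma_j\beta_j\prod_iG_{ij}^{-n_i},\quad G=\begin{pmatrix}\zeta&q^{-1}\\q&\zeta'\end{pmatrix}.
$$

Here $\alpha_{1,2}$ and $\beta_{1,2}$ are two mutually commuting pairs of fermions, $n_i=\alpha_i^\dagger\alpha_i$, and $\zeta,\zeta'$ belong to the two factors. It suffices to treat generic parameters.

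For (c), take the factors $(\nu_1,\nu_2)$ and $(\nu_0,-\nu_1)$, in this order. The constraint on $s_2$ says that they can be given the same $p$. Equation (13) gives, for both values of the free index,

$$
\sum_i\Gamma_iG_{ij}=k_+,\qquad\sum_j\Gamma_j/G_{ij}=k_-,\qquad k_\pm=\tfrac12(q\nu_0+q^{-1}\nu_2)\pm ip\sin\pi b.\tag{16}
$$

Consequently

$$
\bar uvu\,\Omega=k_+v\Omega,\quad\bar vuv\,\Omega=k_-u\Omega,\quad\bar uvuv\,\Omega=\bar vuvu\,\Omega=0,\quad k_+uvuv\,\Omega+k_-vuvu\,\Omega=0.
$$

For the last relation, the components of $uvuv\,\Omega$ and $vuvu\,\Omega$ along the filled state are $q+q^{-1}-\zeta-\zeta'$ and $\zeta\zeta'(q+q^{-1})-\zeta-\zeta'$. By (16), these equal $\mp(\Gamma_1+\Gamma_2)(\zeta\zeta'-1)/k_\pm$.

Together with $\{E_e,E_{-e}\}=(\nu_0+\nu_2)/2$, these relations fix the action of all the $E_e$ on the eight vectors

$$
\Omega,\quad u\Omega,\quad v\Omega,\quad vu\Omega,\quad uv\Omega,\quad uvu\Omega,\quad vuv\Omega,\quad uvuv\Omega.\tag{17}
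$$

This action does not depend on the sign of $\nu_1$. Since $M\Omega=\frac i4(2\nu_1+\nu_0-\nu_2)\Omega$, the trace over this invariant subspace cancels in (9).

The subspace contains both states with $|w_\uparrow+w_\downarrow|=2$, so the quotient has $|w_\uparrow+w_\downarrow|\le1$. Hence (9) is the Laplace transform in $\mu$ of a distribution supported in $[-2\pi,2\pi]$, and so is each of its Taylor coefficients. On the imaginary $\mu$ axis these coefficients are $O(|\mu|^\eta)$ by (b). The Phragmén–Lindelöf theorem now gives (c).

For (d), take the factors $(\nu_0,\nu_1)$ and $(-\nu_0,-\nu_1)$ with the same $p$. Then $\Gamma_2=-\Gamma_1=-\Gamma$ and $\zeta'=1/\zeta$. Define

$$
\begin{aligned}
X&=\bar vuv\,\Omega=\Gamma[(\zeta^{-1}-q)\alpha_1^\dagger+(q^{-1}-\zeta)\alpha_2^\dagger]\Omega,\\
Y&=\bar uvu\,\Omega=\Gamma[(\zeta-q)\beta_1^\dagger+(q^{-1}-\zeta^{-1})\beta_2^\dagger]\Omega,\\
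\Sigma&=(\alpha_1^\dagger+\alpha_2^\dagger)(\zeta\beta_1^\dagger+q^{-1}\beta_2^\dagger)\Omega .
\end{aligned}
$$

All four $E_e$ annihilate $\Sigma$. Put $\varrho=\Gamma^2(\zeta+\zeta^{-1}-q-q^{-1})=\frac i2(s_0-s_1)\sin\pi b$. Direct substitution gives, modulo $\Sigma$,

$$
\begin{gathered}
\bar uX=\bar vY=\varrho\,\Omega,\qquad vX=uY=0,\qquad\bar vuvu\,\Omega=-uX,\qquad\bar uvuv\,\Omega=-vY,\\
\bar uvuX=\varrho\,uv\Omega,\qquad\bar vuvY=\varrho\,vu\Omega,\qquad vuvu\,\Omega=uvuv\,\Omega.
\end{gathered}
$$

With $\{E_e,E_{-e}\}=0$, these relations fix the action on fourteen vectors: those of (17), together with $X,Y,uX,vY,vuX,uvY$. Within their span and $\Sigma$, only multiples of $\Sigma$ have $w=0$ and are annihilated by every $E_e$. So $\Sigma$ is an eigenvector of $M$, by (15).

The fourteen-dimensional quotient depends only on $\varrho$ and $p$, and $M\Omega=0$. Its trace is therefore unchanged by $\nu_1\to-\nu_1$ and cancels in (d). The two remaining one-dimensional blocks have $w=0$ and do not depend on $\mu$ or $h$. This proves (d).

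Thus $Z$ and $\mathcal W$ agree as power series. Analyticity in $b$ extends the equality to $|b|<1$ in each order of the $\nu_j$. The expansion converges because $\mathcal W$ is entire in the $\nu_j$. This completes the proof of the theorem.

We now restore ordinary units. At low temperature, (6) is a WKB problem with large parameter $1/2\pi T$ and action element $\sqrt N\,dx/2\cos\frac x2$, where

$$
N=s(x)+h^2(1+e^{ix})+\mu^2(1+e^{-ix}).
$$

If this element has positive real part along a path from $-\pi$ to $\pi$, the WKB expansion holds uniformly on that path [15]. With Stirling's formula, the free energy is then $E+O(T^2)$, where

$$
E(\mu,h)=E(0,0)-\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sqrt N-\sqrt s}{2\cos\frac x2}\,dx.\tag{18}
$$

As a check, take $b=0$ and small $\tilde U=U/\pi\Gamma$. The charge susceptibility from (18) is $(2/\pi\Gamma)[1-\tilde U+(3-\pi^2/4)\tilde U^2+\cdots]$, which is the known series for the Anderson model [16].

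(i) For the copper-oxide model, $\theta=0$ and $s=\Lambda^2e^{ibx}$ with $\Lambda=\Gamma/\cos(\pi b/2)$. A suitable path exists for all real $\mu,h$. For $|b|\le\frac12$ it is the real interval, on which ${\rm Re}\,N>0$. For $b>\frac12$ take

$$
x=\vartheta-i\ln\frac{\sin b\vartheta}{\sin(1-b)\vartheta},\qquad|\vartheta|<\pi,
$$

on which $\arg(1+e^{ix})=b\vartheta$. For $\vartheta>0$ one finds

$$
(b-1)\vartheta\le\arg N\le b\vartheta,\qquad\arg\cos\tfrac x2=(b-\tfrac12)\vartheta,\qquad0\le\arg dx<\tfrac\pi2-(1-b)\vartheta .
$$

The argument of the action element thus lies in $(-\frac\pi2,\frac\pi2)$. Negative $\vartheta$ follows by conjugation, and $b<-\frac12$ by duality.

Hence $E$ is analytic in $\epsilon_d$ and $h$, there is no residual entropy, and the susceptibilities stay finite. No critical point and no $\ln(\Gamma/T)$ law occurs anywhere on this family. At $\mu=h=0$, the local susceptibilities $\chi_c=-\partial_\mu^2E$ and $\chi_s=-\partial_h^2E$ and the specific heat are

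$$
\chi_c=\frac{2\cos^2(\pi b/2)}{\pi\Gamma(1+b)},\qquad\chi_s=\frac{2\cos^2(\pi b/2)}{\pi\Gamma(1-b)},\qquad\frac{C_{\rm imp}}T=\frac{2\pi\cos^2(\pi b/2)}{3\Gamma}.\tag{19}
$$

The last formula comes from the next WKB and Stirling terms of $\ln Z$. In units of $2\pi T$, with $g=2\Lambda^{-1}e^{-ibx/2}\cos\frac x2$, these terms are

$$
\frac12\int_{-\pi}^\pi\Big[\frac{g'^2}{4g}-\frac{g''}2-\frac g{16\cos^2\frac x2}\Big]dx-\frac1{24}\Big(\frac1{\nu_0}+\frac1{\nu_1}\Big)=\frac{\cos(\pi b/2)}{6\Lambda}.
$$

The Wilson ratio $\pi^2T\chi_s/3C_{\rm imp}$ is $1/(1-b)$.

(ii) Let $\theta=0$, $h=0$ and $0<b<1$. Below the path of (i), the arguments of the two terms of $N$ differ by less than $\pi$, so $N$ has no zeros there. Deforming the path onto the half-lines $x=\pm\pi-i\ln y$ gives the ground-state valence for every level position:

$$
\langle n_d\rangle=1-\frac\mu\pi\,{\rm Im}\int_1^\infty\frac{dy}{y\sqrt{\Lambda^2e^{-i\pi(1-b)}y^{1+b}-\mu^2(y-1)}}.\tag{20}
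$$

Now let $b\to1$ at fixed $\Gamma$ and fixed $\tilde\epsilon=\mu-2\Lambda+(2\Gamma/\pi)\ln2$. The imaginary part comes from $y\approx2$, where the radicand is $\Lambda^2(y-2)^2-4\Lambda(\tilde\epsilon+2i\Gamma)$. Therefore

$$
\langle n_d\rangle\to\frac12-\frac1\pi\arctan\frac{\tilde\epsilon}{2\Gamma}.
$$

This is the resonant level with hybridization $\sqrt2\,t$ that the Toulouse Hamiltonian of [3] describes when its decoupled orbital is empty.

(iii) Let $\theta=\pi$ and $0<b<1$, so that $U=-2\Gamma\cot(\pi b/2)$. Take $T\to0$ at fixed $\mu/T$ and $h/T$. Since $p=0$, the action integral converges at $x\to i\infty$.

On each half-line running upward from $x=\mp\pi$, use the action $\omega_j$ measured from $i\infty$ as the variable. Equation (6) becomes the modified Bessel equation of order $a=i\mu/\pi T(1+b)$, with an integrable perturbation whose effect vanishes as $T\to0$. So $\chi_j$ is the solution $K_a(\omega_j)$. Far up the strip, $\omega_j\propto\nu_je^{i(1+b)(x\pm\pi)/2}$, with the upper sign for $j=0$.

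It follows that $\omega_0=e^{im\pi}\omega_1$, with $m=1$ for $\theta=0$ and $m=2$ for $\theta=\pi$. The Wronskian of $K_a(\omega)$ and $K_a(e^{im\pi}\omega)$ is $\sin m\pi a/\sin\pi a$ times its WKB value. Therefore

$$
Z\simeq e^{-E(0,0)/T}\,2\cosh\frac{\mu}{(1+b)T}.\tag{21}
$$

The point $\mu=0$ is a mixed valence critical point with residual entropy $\ln2$. Two ground states with $\langle n_d\rangle=1\pm1/(1+b)$ are degenerate there. The charge susceptibility follows the Curie law $1/(1+b)^2T$, rather than a logarithm.

In conclusion, the exact solution of the local copper-oxide model extends from its Toulouse point to a continuous interacting family, at all temperatures, level positions and local fields. Along this family the valence changes smoothly and the thermodynamics is that of a Fermi liquid, so $\gamma=0$ does not by itself imply marginal behavior. A critical point appears when the two paths between the empty and doubly occupied states interfere destructively. The solution requires the tuning (5) and gives thermodynamic quantities only. Other values of $U$ at $0<|b|<1$, including $U=\infty$, and the dynamical susceptibilities remain open.

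**References**

[1] C. M. Varma, P. B. Littlewood, S. Schmitt-Rink, E. Abrahams, and A. E. Ruckenstein, Phys. Rev. Lett. **63**, 1996 (1989).

[2] F. D. M. Haldane, Phys. Rev. B **15**, 2477 (1977); I. E. Perakis, C. M. Varma, and A. E. Ruckenstein, Phys. Rev. Lett. **70**, 3467 (1993).

[3] G.-M. Zhang and L. Yu, Phys. Rev. Lett. **72**, 2474 (1994).

[4] C. Sire, C. M. Varma, A. E. Ruckenstein, and T. Giamarchi, Phys. Rev. Lett. **72**, 2478 (1994).

[5] G.-M. Zhang, Z.-B. Su, and L. Yu, arXiv:cond-mat/9510031.

[6] G. Kotliar and Q. Si, Phys. Rev. B **53**, 12373 (1996).

[7] P. B. Wiegmann, Phys. Lett. A **80**, 163 (1980); N. Kawakami and A. Okiji, Phys. Lett. A **86**, 483 (1981).

[8] S. Kehrein and M. Vojta, arXiv:cond-mat/0208390.

[9] P. P. Orth, D. Roosen, W. Hofstetter, and K. Le Hur, arXiv:1007.2857.

[10] V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996); P. Fendley, F. Lesage, and H. Saleur, J. Stat. Phys. **85**, 211 (1996).

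[11] P. Dorey and R. Tateo, J. Phys. A **32**, L419 (1999); V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, J. Stat. Phys. **102**, 567 (2001).

[12] A. P. Bukhvostov and L. N. Lipatov, Nucl. Phys. B **180**, 116 (1981); V. A. Fateev, Nucl. Phys. B **473**, 509 (1996); F. Lesage, H. Saleur, and P. Simonetti, Phys. Rev. B **56**, 7598 (1997); H. Saleur, arXiv:hep-th/9811023.

[13] S. L. Lukyanov, arXiv:1303.2566; V. V. Bazhanov, S. L. Lukyanov, and B. A. Runov, arXiv:1711.09021.

[14] N. Beisert, W. Galleas, and T. Matsumoto, J. Phys. A **45**, 365206 (2012).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chaps. 6, 10 and 12.

[16] K. Yamada, Prog. Theor. Phys. **53**, 970 (1975); V. Zlatić and B. Horvatić, Phys. Rev. B **28**, 6904 (1983).
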